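\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\BB{\mathcal B}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\RR{\mathcal R}
\def\phi{{\varphi}}
\def\inv{^{-1}}
\def\Mbar{\overline M}
\def\Ybar{\overline Y}
\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\sExt{\mathcal{E}xt}
\def\Sym{\operatorname{Sym}}
\def\Proj{\operatorname{Proj}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
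\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{A Torelli theorem for moduli of bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14D20, 14C34, 14J50}
\keywords{Torelli theorem, stable bundles, Donaldson--Uhlenbeck compactification, vector fields}

\begin{document}
\begin{abstract}
Let $S$ be a smooth complex projective surface. Let $M$ be the moduli space of stable bundles on $S$ of rank $r\geq 2$, with fixed determinant and large second Chern class. Does $M$ determine $S$, and what are its symmetries? The answers are known for bundles on curves and for Hilbert schemes of points. We show that the normalized Donaldson--Uhlenbeck compactification of $M$ determines $S$ and $r$ whenever $\Aut^0(S)$ is affine, and that every isomorphism of such spaces comes from an isomorphism of surfaces, a twist and possibly dualization. Among surfaces with ample or antiample canonical bundle the same is true of $M$ itself and of the Gieseker moduli space. For every surface, all vector fields on $M$ come from $S$. The proofs rest on a study of the singular locus of the compactification.
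\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\C$. Let $S$ be a smooth connected projective surface with canonical bundle $K=K_S$. Fix an ample divisor $H$, an integer $r\geq 2$ and a line bundle $Q$. Our general reference is \cite{HL}, and \emph{stable\/} means slope stable with respect to $H$. Let $M_c$ denote the moduli space of stable vector bundles of rank $r$, determinant $Q$ and second Chern class $c$. Let $\Mbar_c$ denote the moduli space of Gieseker semistable sheaves with the same invariants. We say that $c$ is \emph{large\/} if it exceeds a bound depending only on $(S,H,r,Q)$. For large $c$ the space $\Mbar_c$ is a normal projective variety in which $M_c$ is dense. There is a birational morphism $\pi\colon\Mbar_c\to U_c$ onto a second normal compactification of $M_c$, the \emph{Donaldson--Uhlenbeck space\/}. It retains only the double dual of a stable sheaf and the cycle of its singular points. We give the definition in \S\ref{sec:sing}.

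Let $(S',H',r',Q')$ be a second set of data, with moduli spaces $M'_{c'}$, $\Mbar'_{c'}$ and $U'_{c'}$. Suppose that $\sigma\colon S\to S'$ is an isomorphism and that $L$ is a line bundle on $S'$. We call
$$
s(E)=\sigma_*E\otimes L\qquad\text{or}\qquad s(E)=\sigma_*E^*\otimes L
$$
a \emph{standard operation covering $\sigma$\/} if it takes bundles of rank $r$ and determinant $Q$ to bundles of determinant $Q'$. This prescribes $L^r$, so only finitely many standard operations cover a given $\sigma$. A birational map between moduli spaces is \emph{standard\/} if it is given by a standard operation on a dense open subset of $M_c$.

\begin{theorem}\label{thm:main}
Assume that the algebraic group $\Aut^0(S)$ is affine and that $c$ and $c'$ are large. Then every isomorphism $U_c\to U'_{c'}$ is standard. In particular, if $U_c\simeq U'_{c'}$, then $r=r'$ and $S\simeq S'$.
\end{theorem}

If $\Aut^0(S)$ is not affine, then $S$ has a vector field without zeros. So the hypothesis holds as soon as $q(S)=0$ or $K^2\neq 0$ or $c_2(S)\neq 0$. It covers the rational, K3 and Enriques surfaces and all surfaces of general type. When the canonical bundle has a sign, one can dispense with the compactification.

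\begin{theorem}\label{thm:open}
Assume that each of $K_S$ and $K_{S'}$ is ample or antiample. Let $H$ and $H'$ be arbitrary and let $c$ and $c'$ be large. Then every isomorphism $M_c\to M'_{c'}$ or $\Mbar_c\to\Mbar'_{c'}$ is standard. So is every birational map between these spaces which is an isomorphism in codimension one.
\end{theorem}

For example, let $S=\PP^2$ and let $c$ be large. Then $\Aut(M_c)=\PGL_3\times\Z/2\Z$ if $r\geq 3$ and $r$ divides $2\deg Q$, and $\Aut(M_c)=\PGL_3$ otherwise (Remark \ref{rem:faithful}).

By a vector field we mean a derivation of the structure sheaf. The infinitesimal form of our results needs no hypothesis on the surface.

\begin{theorem}\label{thm:fields}
Let $S$ be arbitrary and let $c$ be large. Then there is an isogeny $\Aut^0(U_c)\to\Aut^0(S)$. The Lie algebra of vector fields on each of $M_c$, $\Mbar_c$ and $U_c$ is naturally isomorphic to $H^0(S,T_S)$.
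\end{theorem}

For bundles on a curve, the Torelli theorem is due to Mumford--Newstead \cite{MN}, Tyurin \cite{Tyurin} and Narasimhan--Ramanan \cite{NR}. The vector fields are determined in \cite{NR} and the automorphisms by Kouvidakis--Pantev \cite{KP}. On surfaces, the work so far concerns rank one, that is, Hilbert schemes of points. Boissi\`ere \cite{Boissiere} found their vector fields. Belmans--Oberdieck--Rennemo \cite{BOR} found their isomorphisms for weak Fano surfaces and surfaces of general type. Bansal--Sarkar--Vats \cite{BSV} studied the automorphisms which preserve the diagonal, and Sarkar \cite{Sarkar} has recently shown that the Hilbert scheme determines the surface unless it is a K3 surface. Our theorems are the counterparts of these results in all ranks $r\geq 2$. Apart from what hyperk\"ahler geometry gives for K3 and abelian surfaces, we know of no earlier general result in these ranks.

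From \cite{BOR} we take two ideas: one passes to a singular contraction by means of the canonical bundle, and one then examines its singular locus. In rank one the contraction is a symmetric power and the argument continues on the covering $S^n$. No such covering is available for $U_c$. We use instead that the singular locus of $U_c$ contains a copy of $S$ for each $E\in M_{c-1}$. For general $E$ the normal cone along this copy determines $E$ up to twist and duality. The main point is a vanishing theorem which shows that the formal neighborhood of a very general copy is rigid.

We describe the singular locus in \S\ref{sec:sing} and prove the vanishing theorem in \S\ref{sec:vanishing}. Rigidity and Theorem \ref{thm:fields} are the subject of \S\ref{sec:rigid}. Theorems \ref{thm:main} and \ref{thm:open} are proved in \S\ref{sec:split}.

\section{The singular locus}\label{sec:sing}
We first list the results on moduli spaces that we use. A subscript $0$ denotes the trace free part, and $\ad E$ is the bundle of trace free endomorphisms of $E$.
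\begin{enumerate}
\item[(F1)] For large $c$ the space $\Mbar_c$ is irreducible and normal of dimension $2rc+e$, where $e$ does not depend on $c$, and $M_c\neq\emptyset$. The locus of sheaves $F$ which are not stable or have $\Ext^2(F,F)_0\neq 0$ has codimension tending to infinity with $c$. Off this locus $\Mbar_c$ is smooth with tangent space $\Ext^1(F,F)_0$. See \cite{GL}, \cite{OGrady} and \cite[\S\S4.5, 9.3, 9.4]{HL}.
\item[(F2)] Let $F$ be torsion free and slope semistable, and let $\gr F$ come from a Jordan--H\"older filtration with torsion free factors. Attach to $F$ the pair consisting of the bundle $(\gr F)^{**}$ and the $0$-cycle of $(\gr F)^{**}/\gr F$. There is a projective scheme $M^\mu_c$ receiving a classifying morphism from each flat family of such sheaves with invariants $(r,Q,c)$. Two sheaves have the same image if and only if their pairs agree. See \cite{Li} and \cite[\S8.2]{HL}.
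\end{enumerate}
We define $\pi\colon\Mbar_c\to U_c$ by Stein factorization of $\Mbar_c\to M^\mu_c$. Thus each point of $U_c$ has a pair, and each pair belongs to finitely many points. The next two facts are needed only for Theorem \ref{thm:open}.
\begin{enumerate}
\item[(F3)] If $H=\pm K$, then on the smooth locus of $\Mbar_c$ a positive multiple of $\pm K_{\Mbar_c}$ is the pullback of an ample divisor on $U_c$ \cite[\S8.3]{HL}.
\item[(F4)] Given a second ample divisor $H_0$, the sheaves in $\Mbar_c$ which are not stable for both $H$ and $H_0$ form a set of codimension at least two when $c\gg 0$ \cite[proof of Theorem 4.C.7]{HL}.
\end{enumerate}

From now on $c$ is large. Let $M^0_c\subset M_c$ be the smooth dense open subset where $H^2(\ad E)=0$. Let $E\in M_{c-k}$ and let $x_1,\dots,x_k\in S$ be distinct. The sheaves with pair $(E,\sum x_i)$ are parametrized by a product of projective spaces, so this pair belongs to a single point $[E,\sum x_i]$ of $U_c$.

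Set $Y=S\times M^0_{c-1}$. Let $p\colon P\to Y$ be the $\PP^{r-1}$-bundle of triples $(x,E,\ell)$, where $\ell$ is a one-dimensional quotient of the fiber $E(x)$. Sending a triple to the kernel of $E\to\ell$ gives an injective morphism $P\to\Mbar_c$. Its composition with $\pi$ is constant on the fibers of $p$, so $(x,E)\mapsto[E,x]$ is a morphism $Y\to U_c$.

\begin{lemma}\label{lem:add}
This morphism extends to a finite morphism $a\colon S\times U_{c-1}\to U_c$. The pair of $a(x,u)$ is obtained from that of $u$ by adding $x$ to the cycle.
\end{lemma}

\begin{proof}
Let $\Gamma\subset S\times U_{c-1}\times U_c$ be the closure of the graph. A point $(x,u,v)\in\Gamma$ is the limit of a curve germ $T$ in the graph. After a finite base change, the germ is given by a section of $S\times T\to T$ through $x$ and a flat family $\EE$ of Gieseker semistable sheaves whose special fiber $E_0$ lies over $u$. The restriction of $\EE$ to the section has a free quotient of rank one. The kernel of the map from $\EE$ to this quotient is flat over $T$, and its special fiber is a subsheaf of $E_0$ of colength one at $x$. This subsheaf is slope semistable. By (F2), the pair of $v$ is that of $u$ with $x$ added. Hence $\Gamma\to S\times U_{c-1}$ is finite and birational, so it is an isomorphism. The description of the pairs also shows that $a$ has finite fibers.
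\end{proof}

Suppose that $E$ is a stable bundle with $H^2(\ad E)=0$ and that $F\subset E$ has finite colength. Then $\Hom(F,F\otimes K)_0\subset H^0(\ad E\otimes K)=0$, so $\Ext^2(F,F)_0=0$. Moreover the map
\begin{equation}\label{eq:onto}
\Ext^1(F,F)_0\to H^0(\sExt^1(F,F))
\end{equation}
is surjective, since its cokernel embeds in $H^2(\mathcal{E}nd(F)_0)=H^2(\ad E)$.

Suppose that near $x$ the sheaf $F$ is the kernel of $E\to\ell=E(x)/W$, where $W$ is a hyperplane. Choose coordinates $z_1,z_2$ at $x$ and a frame $e_1,\dots,e_r$ of $E$ such that $e_1(x),\dots,e_{r-1}(x)$ span $W$. Then $F$ is generated by $g_1=z_2e_r$, $g_2=-z_1e_r$ and $e_1,\dots,e_{r-1}$, with the single relation $z_1g_1+z_2g_2$. A flat deformation of $F$ is given near $x$ by a deformed relation
\begin{equation}\label{eq:relation}
y_1g_1+y_2g_2+b_1e_1+\dots+b_{r-1}e_{r-1}.
\end{equation}
The stalk $\sExt^1(F,F)_x\simeq\C^{r+1}$ records the first order variation of the coefficients at $x$.

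Now fix $E\in M^0_{c-1}$. Set $S_E=S\times\{E\}$, $P_E=p\inv(S_E)$ and $G=\ad E\otimes K$. Note that $H^0(G)=0$. The spaces $\Ext^1(I_x,\ad E)$, where $I_x$ is the ideal of $x$, form a vector bundle $\BB$ on $S$. There is an exact sequence
\begin{equation}\label{eq:B}
0\to H^1(\ad E)\otimes\O_S\to\BB\to G^*\to 0.
\end{equation}
For $F\in P_E$ over $x$, the inclusions $I_xE\subset F\subset E$ give a map $\Ext^1(F,F)_0\to\Ext^1(I_xE,E)$. Taking the trace free part we obtain a bundle map
$$
\gamma\colon T_{\Mbar_c}|_{P_E}\to p^*\BB.
$$

\begin{lemma}\label{lem:normal}
The set $M_c\cup P$ is open in $\Mbar_c$, and $P$ is a smooth closed subvariety of it. Let $N$ be the normal bundle of $P$. Along $P_E$ the following hold.
\begin{enumerate}
\item On $T_P$ the map $\gamma$ is the projection to $T_EM_{c-1}=H^1(\ad E)$.
\item The induced map $N\to p^*G^*$ is an isomorphism onto the subbundle with fibers $\Hom(\ell,W)\otimes K\inv(x)$.
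\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:relation} to a local universal family at $F\in P$. The equations $y_1=y_2=0$ define a point of $S$ depending on the parameters, and the deformed sheaf fails to be locally free exactly when all $b_j$ vanish at this point. Since \eqref{eq:onto} is surjective, these $r-1$ conditions have independent differentials at $F$. So the sheaves near $F$ which are not locally free form a submanifold of codimension $r-1$. By (F1) this is also the codimension of $P$, and $P$ injects into the submanifold. Hence $P$ is open in it, which gives the first assertion.

A tangent vector to $P$ deforms the inclusion $F\subset E$. Therefore its classes in $\Ext^1(F,F)$ and $\Ext^1(E,E)$ have the same image in $\Ext^1(F,E)$, and we have (1). The composition of $\gamma$ with the projection to $G^*(x)$ factors through the natural map
$$
\sExt^1(F,F)_x=K\inv(x)\otimes\ell^*\otimes F(x)\longrightarrow K\inv(x)\otimes E(x)^*\otimes E(x)=\sExt^1(I_xE,E)_x.
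$$
The image of $F(x)$ in $E(x)$ is $W$, and (2) follows.
\end{proof}

For integers $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ with sum zero, let $V_\lambda$ be the irreducible $\PGL_r$-module of highest weight $\lambda$ and let $V_\lambda(E)$ be the associated bundle. Set $|\lambda|=\lambda_1-\lambda_r$ and $\theta=(1,0,\dots,0,-1)$. By Bott's theorem, $\Sym^kT_{\PP^{r-1}}$ has no higher cohomology and its sections form $V_{k\theta}$. The algebra $\bigoplus_kV_{k\theta}$ is generated in degree one, and its $\Proj$ is the variety of flags consisting of a line inside a hyperplane. It is the coordinate ring of the closure of the minimal nilpotent orbit. This cone is the familiar singularity of Uhlenbeck spaces (see \cite{BFG}), and we need to know how it varies along $S$.

\begin{proposition}\label{prop:cone}
The morphism $a$ embeds $Y$ as a closed subvariety of the open set $\pi(M_c\cup P)$. Let $I$ be its ideal. Then each $I^k/I^{k+1}$ is locally free on $Y$, and there are isomorphisms
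$$
(I^k/I^{k+1})|_{S_E}\simeq V_{k\theta}(E)\otimes K^k
$$
compatible with multiplication.
\end{proposition}

\begin{proof}
The set $M_c\cup P$ is a union of fibers of $\pi$, so its image is open. We work over this image. Let $J$ be the ideal of $P$ and set $I_k=\pi_*J^k$. By Lemma \ref{lem:normal}, $N^*$ restricts to the tangent bundle on each fiber of $p$. Hence the sheaves $J^k/J^{k+1}=\Sym^kN^*$ have no higher direct images. By the theorem on formal functions, $R^1\pi_*J^k$ vanishes along $a(Y)$, and so
$$
I_k/I_{k+1}=a_*p_*\Sym^kN^*.
$$
The case $k=0$ says that $a|_Y$ is a closed embedding with ideal $I=I_1$. The sheaves $p_*\Sym^kN^*$ are locally free, and by Lemma \ref{lem:normal}(2) they restrict to $V_{k\theta}(E)\otimes K^k$ on $S_E$. Their sum is generated in degree one, so $I_k=I^k+I_m$ for all $m\geq k$. Finally, some power of $J$ lies in $I\O_{\Mbar_c}$, and $\bigoplus_n\pi_*(I^n\O_{\Mbar_c})$ is a finite module over $\bigoplus_nI^n$ because $\pi$ is proper. Thus $I_m\subset I^k$ for $m\gg0$, and $I_k=I^k$.
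\end{proof}

We identify $Y$ with its image in $U_c$.

\begin{proposition}\label{prop:sing}
The singular locus of $U_c$ has a unique component of maximal dimension. It is the closure $\Ybar$ of $Y$, it has codimension $2r-2$, and $a\colon S\times U_{c-1}\to\Ybar$ is its normalization.
\end{proposition}

\begin{proof}
By (F1), $Y$ is irreducible of codimension $2r-2$. The rank of $I/I^2$ is $r^2-1>2r-2$, so $U_c$ is singular along $Y$. Every other singular point lies in one of the following sets.
\begin{enumerate}
\item The image of the exceptional locus in (F1).
\item The set $a(S\times(M_{c-1}\setminus M^0_{c-1}))$.
\item The image of the stable sheaves of colength $k\geq 2$ in their double dual.
\end{enumerate}
The first two have codimension greater than $2r-2$. The third has dimension at most $2k+\dim M_{c-k}$. If (F1) applies to $c-k$, its codimension is at least $k(2r-2)$. By Bogomolov's inequality only finitely many other values of $c-k$ can occur. For these the dimension is at most $2c$ plus a constant, whereas $\dim U_c=2rc+e$. This proves the claims about $\Ybar$. The map $a$ is finite and birational onto $\Ybar$ and its source is normal.
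\end{proof}

Set $X_k=S^k\times U_{c-k}$ for $0\leq k\leq 3$, and define $X'_k$ similarly. Applying $a$ to the last two factors gives a map $X_{k+1}\to X_k$.

\begin{corollary}\label{cor:lift}
Let $\phi\colon U_c\to U'_{c'}$ be an isomorphism. Then $r=r'$, and $\phi$ lifts to compatible isomorphisms $\phi_k\colon X_k\to X'_k$ for $k\leq 3$. For $k=2,3$ the map $\phi_k$ commutes with the interchange of the last two surface factors.
\end{corollary}

\begin{proof}
The codimension of the singular locus gives $r=r'$. The lifts exist because $X_{k+1}$ is the normalization of the largest component of the singular locus of $X_k$. The map $X_2\to X_0$ sends a general point $(x,y,E)$ to $[E,x+y]$. So it has degree two over its image, and the interchange is its covering involution. The same holds for $X_3\to X_1$.
\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}
It is essential for us that the bound on $c$ in the next result does not depend on $\lambda$. As in \cite{GL} and \cite{OGrady}, we study a general bundle by degenerating it to a sheaf with many singular points.

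\begin{proposition}\label{prop:vanishing}
Let $A$ be a line bundle on $S$. If $c\gg 0$, then a very general $E\in M_c$ satisfies
$$
H^0(V_\lambda(E)\otimes A^{|\lambda|})=0\quad\text{for all }\lambda\neq 0.
$$
\end{proposition}

\begin{proof}
Fix $c_0$ and $E_0\in M^0_{c_0}$. Let $Z\to S$ be the bundle of complete flags in $E_0$, and let $m=\dim Z$. Let $L_1,\dots,L_r$ be the successive quotients of the universal flag, numbered so that $L_1$ is a quotient of $E_0$. Then $L_\lambda=\bigotimes L_i^{\lambda_i}$ has direct image $V_\lambda(E_0)$. Since $|\lambda_i|\leq|\lambda|$, there is a very ample $B$ on $Z$ such that $B^{|\lambda|}\otimes(L_\lambda\otimes A^{|\lambda|})\inv$ has a nonzero section for every $\lambda$.

Take $m$ general members of $|3B|$. They meet transversally in $n=3^mB^m$ points $p_1,\dots,p_n$. These points have distinct images $x_i\in S$, because the pairs of distinct points in a common fiber form a family of dimension $2m-2$ and each pair imposes $2m$ conditions. On the blowup of the $p_i$, with exceptional divisors $D_i$, the system $|3B-\sum D_i|$ has no base points. Intersecting with $m-1$ of its members, we see that a divisor in $|dB|$ with multiplicities $m_i$ at the $p_i$ satisfies $\sum m_i\leq 3^{m-1}dB^m=nd/3$. Hence
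\begin{enumerate}
\item[$(*)$] for $\lambda\neq0$, no nonzero section of $L_\lambda\otimes A^{|\lambda|}$ vanishes to order at least $|\lambda|/2$ at all of $p_1,\dots,p_n$.
\end{enumerate}

Let $c\geq c_0+n$. Choose further flags $p_i$ over new points $x_i$ until there are $c-c_0$ in all. Let $F\subset E_0$ be the sheaf of sections whose value at each $x_i$ lies in the hyperplane of $p_i$. It is a smooth point of $\Mbar_c$. Near $x_i$ choose a frame $e_1,\dots,e_r$ whose values at $x_i$ give the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\cdots$ equal to $p_i$. Since \eqref{eq:onto} is surjective, there is a deformation $\FF$ of $F$ over a smooth curve $T$, with parameter $t$, such that at each $x_i$ the coefficients in \eqref{eq:relation} satisfy $(\partial b_j/\partial t)=(1,0,\dots,0)$. Replace $e_1$ by $t\inv\sum b_je_j$, which does not alter its value at $x_i$. Then near $(x_i,0)$ we have
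$$
\FF\simeq\RR\oplus\O e_2\oplus\dots\oplus\O e_{r-1},\qquad
\RR=(\O g_1\oplus\O g_2\oplus\O e_1)/(y_1g_1+y_2g_2+te_1).
$$
After shrinking $T$, the sheaf $\FF$ is locally free off the points $(x_i,0)$, and $\FF_t\in M_c$ for $t\neq 0$.

There are only countably many $\lambda$ and $M_c$ is irreducible. So if the proposition fails, there is a $\lambda\neq 0$ such that $V_\lambda(E)\otimes A^{|\lambda|}$ has a nonzero section for every $E\in M_c$. Then there is a nonzero section over the generic point of $T$. Multiply it by a suitable power of $t$ and shrink $T$ again. We obtain a section $f$ of $V_\lambda(\FF)\otimes A^{|\lambda|}$ on the complement of the points $(x_i,0)$ whose restriction $f_0$ to $t=0$ is not zero. The section $f_0$ extends to a section of $V_\lambda(E_0)\otimes A^{|\lambda|}$, hence of $L_\lambda\otimes A^{|\lambda|}$. We show that it violates $(*)$.

Fix $i$, trivialize $A$ near $x_i$ and use the frame to view $f_0$ as a function with values in $V_\lambda$. Let $\C^*$ act with weight $1$ on $e_r$, weight $-1$ on $e_1$ and weight $0$ on the other $e_j$. Write $f_0=\sum f_{0,w}$ according to the weights $w$ of $V_\lambda$. Under the group $\GL_2$ acting on $e_1$ and $e_r$, the module $V_\lambda$ is a sum of symmetric powers twisted by powers of the determinant. On a punctured neighborhood of $(x_i,0)$ the line bundle $\det\RR$ is trivial, so there $V_\lambda(\FF)$ is a corresponding sum of bundles $\Sym^d\RR$. The resolution
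$$
0\to\Sym^{d-1}\O^3\to\Sym^d\O^3\to\Sym^d\RR\to 0
$$
shows that $\Sym^d\RR$ has depth at least two at $(x_i,0)$. Hence each component of $f$ extends over this point, and it is a form of degree $d$ in $g_1$, $g_2$, $e_1$ with regular coefficients. At $t=0$ we have $g_1=z_2e_r$ and $g_2=-z_1e_r$. Thus in $f_0$ the coefficient of $e_1^{d-j}e_r^j$ vanishes to order at least $j$ at $x_i$. This monomial has weight $2j-d\leq j$. We conclude that $f_{0,w}$ vanishes at $x_i$ to order at least $\max(w,0)$.

Our $\C^*$ fixes the flag $p_i$. It acts with weight $|\lambda|$ on the fiber of $L_\lambda$ at $p_i$, and with weights at least $-2$ on the cotangent space of the flag variety. So a vector of weight $w$ in $V_\lambda$, viewed as a section of $L_\lambda$ on the flag variety, vanishes at $p_i$ to order at least $(|\lambda|-w)/2$. The order of $f_{0,w}$ at $p_i\in Z$ is therefore at least
$$
\max(w,0)+(|\lambda|-w)/2\geq|\lambda|/2.
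$$
This contradicts $(*)$.
\end{proof}

Choose $A$ such that $A$, $A\otimes K\inv$ and $A\otimes\Omega_S$ are globally generated. From now on we assume that Proposition \ref{prop:vanishing} holds for this $A$ and for $c-1$.

\begin{corollary}\label{cor:vanishing}
Let $E\in M^0_{c-1}$ be very general, let $k\geq 1$ and set $G_k=V_{k\theta}(E)\otimes K^k$, so that $G_1=G$. Then
\begin{enumerate}
\item $H^0(G_k)=0$ and $\Hom(\Omega_S,G_k)=0$.
\item $\Hom(G,G_k)=0$ for $k\geq 2$, and $\End(G)=\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sheaves $\O_S$, $K$ and $T_S$ embed in sums of copies of $A$, and $|k\theta|=2k\geq k+1$. This gives (1). The irreducible summands of $V_\theta\otimes V_{k\theta}$ have highest weights $\lambda=k\theta+\alpha$ with $\alpha$ a root or zero, so $|\lambda|\geq 2k-2\geq k-1$. The trivial module occurs only for $k=1$, and then once. This gives (2).
\end{proof}

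\section{Rigidity}\label{sec:rigid}
We now show that an isomorphism is determined by its restriction to $Y$.

\begin{lemma}\label{lem:noderivation}
Let $E\in M^0_{c-1}$ be very general. Then $\Hom(\Omega_{U_c}|_{S_E},G_k)=0$ for all $k\geq 1$.
\end{lemma}

\begin{proof}
Since $Y$ is smooth, Proposition \ref{prop:cone} gives an exact sequence
\begin{equation}\label{eq:conormal}
0\to G\to\Omega_{U_c}|_{S_E}\to\Omega_S\oplus(H^1(\ad E)^*\otimes\O_S)\to 0.
\end{equation}
By Corollary \ref{cor:vanishing} it is enough to show that this sequence does not split.

Suppose that it does. Then we can lift $H^1(\ad E)^*\otimes\O_S$ to $\Omega_{U_c}|_{S_E}$. Pulling back by $\pi$ and dualizing, we get a map $\rho\colon T_{\Mbar_c}|_{P_E}\to H^1(\ad E)\otimes\O_{P_E}$ which extends the projection on $T_P$. By Lemma \ref{lem:normal}, $\gamma-\rho$ induces a map $N\to p^*\BB$ lifting the inclusion $N\subset p^*G^*$. Dualize and push forward to $S$. The result is a map $\BB^*\to p_*N^*=G$ which is the identity on $G$. So \eqref{eq:B} splits. As $H^1(\ad E)\neq 0$, it follows that $H^0(\BB^*)\neq 0$.

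On the other hand, let $\Delta\subset S\times S$ be the diagonal and let $q_1$, $q_2$ be the projections. Serre duality gives $\BB^*=R^1q_{1*}(I_\Delta\otimes q_2^*G)$. Since $H^0(G)=0$, we have
$$
H^0(\BB^*)=H^1(I_\Delta\otimes q_2^*G)=\ker\bigl(H^1(S\times S,q_2^*G)\to H^1(\Delta,G)\bigr).
$$
By the K\"unneth formula the last map is an isomorphism. Hence $H^0(\BB^*)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $V\subset M^0_{c-1}$ be open and nonempty. Let $\psi$ be a rational self-map of $U_c$ which is regular near $S\times V$ and fixes $S\times V$ pointwise. Then $\psi$ is the identity.
\end{proposition}

\begin{proof}
Suppose that $\psi^*f-f\in I^k$ for all germs of functions $f$ at points of $S\times V$. This is true for $k=1$. Then $f\mapsto\psi^*f-f$ is a derivation with values in $I^k/I^{k+1}$. By Lemma \ref{lem:noderivation} it vanishes along $S_E$ for very general $E$. Since $I^k/I^{k+1}$ is locally free on $Y$, the derivation is zero, so $\psi^*f-f\in I^{k+1}$. Now apply Krull's intersection theorem.
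\end{proof}

\begin{lemma}\label{lem:standard}
Let $s$ be a standard operation covering $\sigma$. Suppose that $E\in M_{c-1}$ and $s(E)\in M'_{c'-1}$. Then $s$ defines a rational map from $U_c$ to $U'_{c'}$. For each $x\in S$ this map is regular at $[E,x]$, with value $[s(E),\sigma(x)]$.
\end{lemma}

\begin{proof}
Let $\FF$ be a flat family over a smooth curve germ whose general fiber is in $M_c$ and whose special fiber lies over $[E,x]$. Apply $s$ to $\FF$, taking the dual on the threefold if $s$ involves dualization. A dual is reflexive, so in either case we obtain a flat family with torsion free fibers. The operation $s$ changes $c_2$ by a constant, so these fibers have $c_2=c'$. The special fiber agrees with $s(E)$ away from $\sigma(x)$. Hence it is a subsheaf of $s(E)$ of colength one at $\sigma(x)$. In particular it is stable, and so are the nearby fibers. Thus $s$ defines a rational map, and the closure of its graph has a single point over $[E,x]$. Since $U_c$ is normal, the map is regular there.
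\end{proof}

\begin{proposition}\label{prop:product}
Let $\phi\colon U_c\to U'_{c'}$ be an isomorphism. Suppose that $\phi_1=\sigma\times\tau$, where $\sigma\colon S\to S'$ and $\tau\colon U_{c-1}\to U'_{c'-1}$. Then $\phi$ is given by a standard operation covering $\sigma$.
\end{proposition}

\begin{proof}
Let $V$ be the open set of $E\in M^0_{c-1}$ such that $E'=\tau(E)$ is a stable bundle with $H^2(\ad E')=0$. For $E\in V$ the map $\phi$ identifies the projectivized normal cones of $\Ybar$ along $S_E$ and of $\Ybar'$ along $S'_{E'}$. By Proposition \ref{prop:cone} these are the bundles of line-hyperplane flags in $E$ and $E'$. For $r=2$ the flag bundle of $E$ is $\PP(E)$. For $r\geq 3$ it has exactly two extremal contractions over $S$, with images $\PP(E)$ and $\PP(E^*)$. Hence $E'\simeq s(E)$ for some standard operation $s$ covering $\sigma$. There are finitely many such $s$, and each defines a constructible subset of $V$. Shrinking $V$ we may assume that a single $s$ works for all $E\in V$. By Lemma \ref{lem:standard}, the map $\phi\inv\circ s$ is regular near $S\times V$ and fixes it pointwise. By Proposition \ref{prop:rigid} it is the identity.
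\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
We use two facts from \cite[\S4.2]{BSU}. The functor $\Aut^0$ commutes with products of projective varieties, and an action of a connected group on $\Mbar_c$ descends to $U_c$ (Blanchard's lemma).

By Proposition \ref{prop:sing}, the group $\Aut^0(U_c)$ acts on $S\times U_{c-1}$. So each of its elements acts as a product $\sigma\times\tau$, and we get a homomorphism $h\colon\Aut^0(U_c)\to\Aut^0(S)$. By Proposition \ref{prop:product} its kernel is finite. The pairs $(\sigma,L)\in\Aut^0(S)\times\Pic^0(S)$ with $\sigma_*Q\otimes L^r\simeq Q$ form an algebraic group which is a finite cover of $\Aut^0(S)$. Its identity component acts on $\Mbar_c$ by $F\mapsto\sigma_*F\otimes L$, hence it acts on $U_c$, and $h$ sends $(\sigma,L)$ to $\sigma$. Thus $h$ is an isogeny.

The Lie algebra of $\Aut^0(U_c)$ consists of the vector fields on $U_c$. These are the same as the vector fields on $M_c$, because $U_c$ is normal and $U_c\setminus M_c$ has codimension at least two. We have just seen that all of them extend to $\Mbar_c$.
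\end{proof}

\section{Separating the factors}\label{sec:split}
It remains to show that $\phi_1$ is a product. We compare the two product structures on the varieties $X_k$ by means of the associated projections of the tangent bundle.

\begin{lemma}\label{lem:idempotent}
Let $A$ be a smooth projective variety on which every vector field has a zero, and let $B$ be a smooth variety. Let $\Pi$ be an idempotent endomorphism of $T_{A\times B}=T_A\oplus T_B$, with diagonal blocks $\Pi_A$ and $\Pi_B$. Then $\Pi_B$ is idempotent and does not depend on the point of $A$. Every eigenvalue of $\Pi_A$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\xi\colon T_B\to T_A$ and $\eta\colon T_A\to T_B$ be the other two blocks. Restrict to $A\times\{b\}$. There $T_B$ is trivial, so $\Pi_B$ and $\eta\xi$ are constant. For $v\in T_bB$ the vector field $\xi(v)$ has a zero, so $\eta\xi=0$. Hence $\Pi_B-\Pi_B^2=\eta\xi$ vanishes and $\Pi_A-\Pi_A^2=\xi\eta$ has square zero.
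\end{proof}

\begin{proposition}\label{prop:split}
Assume that $\Aut^0(S)$ is affine, and let $\phi\colon U_c\to U'_{c'}$ be an isomorphism. Then $\phi_1$ is a product $\sigma\times\tau$.
\end{proposition}

\begin{proof}
By Borel's fixed point theorem every vector field on a power of $S$ has a zero, so Lemma \ref{lem:idempotent} is available. Identify $X_k$ with $X'_k$ by $\phi_k$. Let $\Pi$ be the projection of the Zariski tangent spaces onto the first factor $T_{S'}$, along the other factors of $X'_k$. Let $\Pi_1,\dots,\Pi_k,\Pi_U$ be its diagonal blocks for the decomposition $X_k=S^k\times U_{c-k}$. Each $\Pi_i$ is an endomorphism of a vector bundle on the projective variety $X_k$, so its characteristic polynomial is constant. Set $\alpha=\tr\Pi_1$ and $\beta=\tr\Pi_2$. These numbers do not depend on $k$, since in both product structures $X_{k+1}\to X_k$ is the product of the identity on the first $k$ factors with a map of the remaining ones.

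We work on the smooth loci and first take $k=2$. By Corollary \ref{cor:lift}, conjugating $\Pi$ by the interchange gives the projection $\widetilde\Pi$ onto the second factor $T_{S'}$. By Lemma \ref{lem:idempotent} with $A=S^2$, the block $\Pi_U$ does not depend on the point of $S^2$, so $\widetilde\Pi_U=\Pi_U$. The lemma also applies to the idempotent $\Pi+\widetilde\Pi$. Thus both $\Pi_U$ and $2\Pi_U$ are idempotent, and $\Pi_U=0$. As $\Pi$ has rank two, we get $\alpha+\beta=2$. Taking for $A$ the second copy of $S$, we see that $\beta\geq 0$.

Now take $k=3$. By Corollary \ref{cor:lift}, $\tr\Pi_3=\beta$. The block $\Pi_U$ is idempotent of trace $2-\alpha-2\beta=-\beta$, so $\beta\leq 0$. Hence $\beta=0$ and $\alpha=2$. By the lemma both eigenvalues of $\Pi_1$ equal $1$.

Write $\phi_1(x,u)=(\sigma_u(x),\tau_x(u))$. Since $\Pi_1$ is invertible at every point of $X_1$, each $\sigma_u\colon S\to S'$ is \'etale. At an \'etale map the scheme of morphisms from $S$ to $S'$ has tangent space $H^0(T_S)$. Therefore the orbit of such a map under $\Aut^0(S)$ is open, and it is the quotient of $\Aut^0(S)$ by a finite group. In particular it is affine. As $U_{c-1}$ is connected and projective, $\sigma=\sigma_u$ does not depend on $u$. The fibers of $X_1\to S'$ are connected, so $\sigma$ is an isomorphism. It follows that each $\tau_x$ is an isomorphism. Fixing $x_0\in S$, we obtain a morphism $x\mapsto\tau_{x_0}\inv\tau_x$ from $S$ to $\Aut^0(U_{c-1})$. This group is affine by Theorem \ref{thm:fields}, so $\tau_x$ does not depend on $x$.
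\end{proof}

\begin{remark}
The proposition fails without the hypothesis on $\Aut^0(S)$. Let $S=C\times C$ with $C$ an elliptic curve, let $q_2$ be the second projection and let $Q=\O_S$. The map $F\mapsto\det Rq_{2*}F$ depends only on the pair of $F$, so it induces a nonconstant morphism $b\colon U_c\to\Pic^{-c}(C)\simeq C$. This morphism is invariant under the translations $t_y$ of the first factor of $S$. Hence $\phi(u)=t_{b(u)}u$ is an automorphism of $U_c$. The first component of $\phi_1(x,u)$ depends on $u$. Compare the automorphisms of Hilbert schemes of abelian surfaces found by Sasaki \cite{Sasaki} and Girardet \cite{Girardet}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Corollary \ref{cor:lift} with Propositions \ref{prop:split} and \ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Choose $\epsilon=\pm1$ such that $H_0=\epsilon K_S$ is ample, and let $U$ be the Donaldson--Uhlenbeck space for $(S,H_0,r,Q)$ and $c$. Let $X$ be the smooth locus of $M_c$ or of $\Mbar_c$. We claim that for sufficiently divisible $m>0$
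$$
U=\Proj\bigoplus_{n\geq0}H^0(X,\epsilon nmK_X)\qquad\text{and}\qquad H^0(X,-\epsilon mK_X)=0.
$$
By (F4), applied in both directions, we may assume that $H=H_0$. The claim then follows from (F3), because $\Mbar_c$ and $U$ are normal and $U\setminus M_c$ has codimension at least two.

A birational map which is an isomorphism in codimension one identifies the spaces $H^0(X,nK_X)$ for all $n\in\Z$. So the signs $\epsilon$ for $S$ and $S'$ agree, and the map extends to an isomorphism $U\to U'$. The group $\Aut^0(S)$ is affine since $K_S^2\neq 0$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:faithful}
Let $H=\pm K$. Then every standard operation of $(S,Q)$ to itself preserves stability, so by Theorem \ref{thm:open} these operations make up $\Aut(M_c)$. For $r=2$ we may omit dualization, since $E^*\simeq E\otimes Q\inv$. With this convention they act faithfully. Indeed, suppose that $s$ acts trivially. By Lemma \ref{lem:standard}, $\sigma=\id$ and $s(E)\simeq E$ for all $E\in M_{c-1}$. Such an isomorphism induces an automorphism of the Lie algebra bundle $\ad E$. For very general $E$ it is a scalar by Corollary \ref{cor:vanishing}(2), hence it is the identity. If $r\geq 3$, this rules out dualization, which would act on the fibers by an outer automorphism. The isomorphism $E\otimes L\simeq E$ is then scalar on each fiber, so $L$ is trivial. For $S=\PP^2$ we obtain the groups listed in the introduction.
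\end{remark}

\begin{thebibliography}{BOR}

\bibitem[BSV]{BSV}
A.~Bansal, S.~Sarkar and S.~Vats, \emph{Automorphisms of punctual Hilbert schemes and symmetric powers of varieties}, arXiv:2508.18059.

\bibitem[BOR]{BOR}
P.~Belmans, G.~Oberdieck and J.~V. Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6139--6156.

\bibitem[Bo]{Boissiere}
S.~Boissi\`ere, \emph{Automorphismes naturels de l'espace de Douady de points sur une surface}, Canad. J. Math. \textbf{64} (2012), 3--23.

\bibitem[BFG]{BFG}
A.~Braverman, M.~Finkelberg and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, The unity of mathematics, Progr. Math., vol. 244, Birkh\"auser, 2006, pp.~17--135.

\bibitem[BSU]{BSU}
M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

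\bibitem[GL]{GL}
D.~Gieseker and J.~Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. \textbf{9} (1996), 107--151.

\bibitem[Gi]{Girardet}
P.~Girardet, \emph{Automorphisms of Hilbert schemes of points on abelian surfaces}, arXiv:2407.01988.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[KP]{KP}
A.~Kouvidakis and T.~Pantev, \emph{The automorphism group of the moduli space of semi stable vector bundles}, Math. Ann. \textbf{302} (1995), 225--268.

\bibitem[Li]{Li}
J.~Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{37} (1993), 417--466.

\bibitem[MN]{MN}
D.~Mumford and P.~Newstead, \emph{Periods of a moduli space of bundles on curves}, Amer. J. Math. \textbf{90} (1968), 1200--1208.

\bibitem[NR]{NR}
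M.~S. Narasimhan and S.~Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. (2) \textbf{101} (1975), 391--417.

\bibitem[OG]{OGrady}
K.~G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996), 141--207.

\bibitem[Sar]{Sarkar}
S.~Sarkar, \emph{Preservation of big diagonal for automorphisms of Hilbert schemes}, arXiv:2611.25277.

\bibitem[Sas]{Sasaki}
Y.~Sasaki, \emph{Nonnatural automorphisms of the Hilbert scheme of two points of some simple abelian varieties}, arXiv:2311.17452.

\bibitem[Ty]{Tyurin}
A.~N. Tyurin, \emph{Analogs of Torelli's theorem for multidimensional vector bundles over an arbitrary algebraic curve}, Math. USSR-Izv. \textbf{4} (1970), 343--370.

\end{thebibliography}
\end{document}
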